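\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}
\newtheorem{lem}[df]{Lemma}

\newcommand{\pf}{\noindent{\sc Proof.}\ }
\newcommand{\boom}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\Ri}{\overrightarrow}
\newcommand{\Le}{\overleftarrow}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cF}{\mathcal{F}}
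\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{{\bf COMPACT POISSON GROUPOIDS AND THEIR DUALS}
\thanks{2020 {\em Mathematics Subject Classification.} Primary 53D17.
Secondary 17B62, 22A22, 58H05.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if two Poisson groupoids in duality are both compact, or merely
have proper source maps, then all their isotropy Lie algebras are abelian.
This applies in particular to the sides of a symplectic double groupoid. The
proof rests on a structure theory for a single compact Poisson groupoid: a
simple ideal of an isotropy algebra has one of four types, and we determine
exactly which types occur under each of four compactness conditions. Along the
way we show that a compact Poisson groupoid with transitive Drinfeld double is
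regular, which extends the theorem of Crainic, Fernandes and Mart\'{\i}nez
Torres on symplectic groupoids. We also show that a compact transitive Poisson
groupoid with connected semisimple isotropy is the gauge groupoid of a
principal bundle for a Poisson Lie group.
\end{abstract}

Poisson groupoids and their duality were introduced by A.~Weinstein \cite{W88}
as a common setting for Poisson Lie groups and symplectic groupoids.
K.~Mackenzie \cite{M99} proved that the sides of every symplectic double
groupoid form a dual pair, and obtained such a pair from every double Lie
groupoid. These results leave open what a dual pair can look like. As elsewhere
in Lie theory, the first case in which to expect a structure theorem is the
compact one, and that case is the subject of this paper.

Three classes of examples are understood. Compact Poisson Lie groups were
described by J.--H.~Lu and Weinstein \cite{LuW} and classified by
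S.~Levendorski\u{\i} and Ya.~Soibelman \cite{LS}; their duals are noncompact
unless the group is abelian. A compact symplectic groupoid always has a compact
dual, the pair groupoid of its base. Here M.~Crainic, R.~L.~Fernandes and
D.~Mart\'{\i}nez Torres \cite{CFM} proved, as the final application of their
theory of Poisson manifolds of compact types, that the groupoid is regular;
equivalently, its isotropy algebras are abelian. On the other hand, the
dynamical Poisson groupoids of P.~Etingof and A.~Varchenko \cite{EV} have
isotropy of a kind found in neither class, and Z.--J.~Liu and P.~Xu \cite{LX02}
showed that dynamical equations govern the local theory of transitive Lie
bialgebroids. We show that the first two results are instances of one theorem,
valid for all Poisson groupoids, and that the new kind of isotropy is excluded
by compactness.

In \S\ref{sect:iso} we compare the isotropy of a Lie bialgebroid with that of
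its double. A compact simple ideal of an isotropy algebra turns out to be
conormal, hyperbolic, rational or trigonometric (\ref{df:types}). The main
result of the section (\ref{thm:nosimple}) is a topological obstruction which
excludes the last type on any compact orbit. It needs no groupoid, and shows
also that many Courant algebroids on compact manifolds are not doubles.

In \S\ref{sect:dual} we prove the structure theorem (\ref{thm:main}). All four
types occur in proper Poisson groupoids. Exactly three occur if the source map
is proper, exactly two if in addition the leaves of the double are compact, and
none if there is a dual with proper source map. We then deduce the description
of the transitive case (\ref{thm:gauge}). We do not attempt to list the dual
pairs with abelian isotropy, which include all compact symplectic groupoids.

The exclusion of the conormal type (\ref{thm:regular}) is the longest step, and
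occupies \S\ref{sect:reg}. We adapt the Weyl resolution of \cite{CFM}, and use
a linear variation formula of Duistermaat--Heckman type \cite{DH}. The proof in
\cite{CFM} relies on the volumes of the symplectic leaves and on an integral
affine structure on the space of leaves. Neither is available here, since the
symplectic leaves of the base need not be closed. We use instead the nilpotence
of cohomology classes of degree two, and so obtain a different proof in the
symplectic case as well. The principle that several fibrations by two--spheres
on one manifold must generate a finite reflection group is familiar from flag
manifolds; see \cite{OSWW}.

\section{THE ISOTROPY OF THE DRINFELD DOUBLE}
\label{sect:iso}

All manifolds, including groupoids, are Hausdorff, and cohomology has real
coefficients. Let $(A,A^*)$ be a Lie bialgebroid \cite{MX94} on $M$, with
anchors $a,a_*$ and differentials $d_A$ on $\Gamma(\wedge A^*)$ and $d_*$ on
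$\Gamma(\wedge A)$. Its {\em double} \cite{LWX} is the Courant algebroid
$E=A\oplus A^*$ with pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$ and
anchor $\rho=a+a_*$. We use the non--skew form of the bracket, which extends
the given brackets by
\begin{equation}\label{eq:mixed}
[X,\eta]=L_X\eta-i_\eta d_*X,\qquad [\xi,Y]=L_\xi Y-i_Yd_A\xi .
\end{equation}
For sections $e,e',e''$ and a 1--form $\varphi$ one has
\begin{gather}
\rho(e)\langle e',e''\rangle=\langle[e,e'],e''\rangle+\langle e',[e,e'']\rangle,
\qquad [e,e']+[e',e]=\rho^*d\langle e,e'\rangle, \label{eq:axioms}\\
[e,\rho^*\varphi]=\rho^*L_{\rho(e)}\varphi,\qquad
[\rho^*\varphi,e]=-\rho^*i_{\rho(e)}d\varphi, \label{eq:exact}
\end{gather}
where $\rho^*=a^*+a_*^*$. Further $\rho\rho^*=0$, and
$\pi^\#=a_*a^*=-aa_*^*$ is a Poisson structure on $M$.

The distribution $\rho(E)$ is integrable, and we call its leaves the {\em
leaves of the double}. The Lie bialgebroid restricts to each leaf $O$, and the
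restriction has transitive double $E|_O$. The quotient
$\overline E=E|_O/\im\rho^*$ is a transitive Lie algebroid, with isotropy
algebras
$$
\fd_x=\ker\rho_x/\im\rho^*_x .
$$
Since $\im\rho^*=(\ker\rho)^\perp$, these carry a nondegenerate invariant form;
see \cite{CSX}. Write $\bar e$ for the class of $e$ in $\overline E$. The
formula $\nabla_eu=[\bar e,u]$ defines representations of $A|_O$ and of
$A^*|_O$ on the bundle $\fd$, which preserve both the bracket and the form.

Let $\fg_x=\ker a_x$ be the isotropy algebra of $A$. It acts on the normal
space $\nu_x=T_xM/a(A_x)$ and on its dual $\nu_x^*=\ker a^*_x$. Since
$aa_*^*=-a_*a^*$, the map $a_*^*$ restricts to
$$
\mu\colon\nu_x^*\to\fg_x .
$$
Denote the image by $\fn_x$.

\begin{lem}\label{lem:n}
The map $\mu$ is $\fg_x$--equivariant, and induces an isomorphism of
$(T_xO/a(A_x))^*$ with $\fn_x$. The natural morphism $\fg_x\to\fd_x$ has kernel
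$\fn_x$, and its image is Lagrangian.
\end{lem}

\pf
The $A$--component of the first identity in (\ref{eq:exact}), for
$e=X\in\Gamma A$, is
$$
[X,a_*^*\varphi]-i_{a^*\varphi}d_*X=a_*^*L_{a(X)}\varphi .
$$
At a point where $a(X)$ and $a^*\varphi$ vanish, this is the equivariance. The
kernel of $\mu$ is the annihilator of $\rho(E_x)=T_xO$. Next,
$\fg_x\cap\im\rho^*$ consists of the $a_*^*\varphi$ with $a^*\varphi=0$, and so
equals $\fn_x$. Lastly, the image of $\fg_x$ is the reduction of the Lagrangian
subspace $A_x$ by the coisotropic subspace $\ker\rho_x$.
\boom

Thus $\fn_x$ is an ideal. The simple ideals outside it fall under the familiar
trichotomy for Manin pairs (compare \cite{AK}).

\begin{prop}\label{prop:three}
Let $\fk$ be a compact simple ideal of $\fg_x$ not contained in $\fn_x$. Then
the ideal which $\fk$ generates in $\fd_x$ is isomorphic to
$\fk_{\mathbb C}$, to $\fk\ltimes\fk^*$ or to $\fk\oplus\fk$.
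\end{prop}

\pf
We may regard $\fk$ as an ideal in the image $\fl$ of $\fg_x$. Since
$\fd_x/\fl\cong\fl^*$, there is an orthogonal decomposition
$\fd_x=\fe\oplus\fc$ of $\fk$--modules, in which $\fc$ is the centralizer of
$\fk$ and $\fe\cong\fk\otimes\R^2$. The form on $\fe$ is the product of the
Killing form with a nondegenerate form on $\R^2$, and the subspace $\fk$
corresponds to an isotropic line. An element of $\fc$ acts on $\fe$ through a
skew endomorphism of $\R^2$ which kills this line, and so acts by zero. By
invariance of the form, $\fe$ is then an ideal.

The second isotropic line gives an invariant isotropic complement
$\varepsilon\fk$ to $\fk$ in $\fe$. The bracket of two of its elements is
orthogonal to $\fk$, so lies in $\fk$, and is given by an invariant alternating
3--form. Such a form is unique up to scale. Hence
$\fe\cong\fk\otimes\R[\varepsilon]/(\varepsilon^2-c)$ for some $c\in\R$, and
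the three cases are $c<0$, $c=0$ and $c>0$. In each case $\fk$ generates $\fe$
as an ideal.
\boom

\begin{df}\label{df:types}
A compact simple ideal $\fk$ of $\fg_x$ is {\em conormal} if it lies in
$\fn_x$, that is, if it acts nontrivially on $T_xO/a(A_x)$. Otherwise it is
{\em hyperbolic}, {\em rational} or {\em trigonometric} according as it
generates $\fk_{\mathbb C}$, $\fk\ltimes\fk^*$ or $\fk\oplus\fk$ in $\fd_x$.
\end{df}

\begin{ex}\rm\label{ex:cob}
Let $A$ be transitive and let $d_*=[r,\cdot\,]$, where
$r\in\Gamma(\wedge^2A)$ and $[r,r]$ is an invariant section of $\wedge^3\fg$
\cite{LX96}. Twisting by $r$ identifies $E$ with the double of the quasi--Lie
bialgebroid on $A$ with zero differential and 3--section $\pm\frac12[r,r]$
\cite{R}. So $\fd_x=\fg_x\oplus\fg_x^*$, where $\fg_x$ acts coadjointly and the
bracket $\wedge^2\fg_x^*\to\fg_x$ is a fixed nonzero multiple of $[r,r]_x$.

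Suppose that $\fg_x$ is the sum of compact simple ideals $\fk_i$. Let
$r_i\in\wedge^2\fk_i$ be the standard $r$--matrix, whose double is the
complexification of $\fk_i$ \cite{LuW}. Then
\begin{equation}\label{eq:kappa}
[r,r]_x=\sum\kappa_i[r_i,r_i],\qquad\kappa_i\in\R,
\end{equation}
and $\fk_i$ is hyperbolic, rational or trigonometric according as $\kappa_i$ is
positive, zero or negative.

For instance, let $A=TI\times\su(2)$ over an interval $I$, with
$[e_1,e_2]=e_3$ and cyclically, and let
$r=e_3\wedge\partial_t+f(t)\,e_1\wedge e_2$. Then $\kappa=f'+f^2$. The
trigonometric type is realized by $f=\cot t$, a dynamical $r$--matrix in the
sense of \cite{EV}, on the proper Poisson groupoid $I\times SU(2)\times I$.
\end{ex}

Every solution of $f'+f^2=-1$ blows up in finite time. The next theorem shows
that no other choice of base can remove this singularity.

\begin{thm}\label{thm:nosimple}
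Let $(A,A^*)$ be a Lie bialgebroid and $O$ a leaf of its double. Suppose that
$x$ lies in a compact connected submanifold $Q\subseteq O$ to which $a(A)$ is
tangent. Then $\fd_x$ has no compact simple ideal.
\end{thm}

\pf
We work over $O$. Let $\fs\subseteq\fd$ be the subbundle formed by the sums of
all compact simple ideals; it is an ideal of $\overline E$. Assume that
$\fs\neq0$, and define
$$
\cK=\{(X,\xi)\in A\oplus A^*\mid\bar X-\bar\xi\in\fs\},\qquad
\theta(X,\xi)=\bar X-\bar\xi .
$$
Then $\cK$ is a Lie algebroid with the componentwise bracket and the anchor
$a(X)=a_*(\xi)$, and $\theta\colon\cK\to\fs$ is surjective. For sections
$k_i=(X_i,\xi_i)$ we have
\begin{equation}\label{eq:MC}
\theta[k_1,k_2]=\nabla_{\xi_1}\theta k_2-\nabla_{\xi_2}\theta k_1
+[\theta k_1,\theta k_2].
\end{equation}
Put $p_{ij}=\langle X_i,\xi_j\rangle$ and $\omega(k_1,k_2)=p_{12}-p_{21}$. We
claim that
\begin{equation}\label{eq:CS}
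(d_{\cK}\omega)(k_1,k_2,k_3)=\langle[\theta k_1,\theta k_2],\theta k_3\rangle .
\end{equation}
Write $T(e,e',e'')=\langle[e,e'],e''\rangle$, and let $v_i$ be the anchor of
$k_i$. The right side of (\ref{eq:CS}) is $T(X_1-\xi_1,X_2-\xi_2,X_3-\xi_3)$.
The two unmixed terms in its expansion vanish. By (\ref{eq:axioms}),
\begin{multline*}
T(X_1,X_2,\xi_3)+T(X_1,\xi_2,X_3)+T(\xi_1,X_2,X_3)\\
=\sum_{\rm cyc}\langle[X_1,X_2],\xi_3\rangle+v_1p_{32}-v_2p_{31}+v_3p_{21}.
\end{multline*}
Subtracting this from the same formula with $A$ and $A^*$ interchanged gives
$\sum_{\rm cyc}\bigl(v_1\omega(k_2,k_3)-\omega([k_1,k_2],k_3)\bigr)$, which
proves (\ref{eq:CS}).

Let $\cF\to Q$ be the bundle of isomorphisms $u\colon\fs_x\to\fs_y$ preserving
bracket and form. It is compact, and $\cK|_Q$ acts on it by means of
$\nabla_\xi$. By (\ref{eq:MC}), $\vartheta=u^{-1}\theta$ is a fibrewise
surjective morphism from the action algebroid to the Lie algebra $\fs_x$.
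Choose a copy of $\su(2)$ in a simple ideal of $\fs_x$. The form is definite on
this ideal, so $\langle[\cdot,\cdot],\cdot\rangle$ defines a volume form
$\Omega$ on $SU(2)$. The subalgebroid $\vartheta^{-1}(\su(2))$ acts on
$\cF\times SU(2)$, the second component being the left--invariant field given
by $\vartheta$. Let $Z$ be an orbit and $\Phi\colon Z\to SU(2)$ the projection.

A linear splitting of $\vartheta$ lifts the left--invariant fields to vector
fields on $\cF\times SU(2)$ tangent to the orbits. These are complete, by
compactness, and so their restrictions to $Z$ are complete. Hence $\Phi$ is a
locally trivial fibration. Its fibre $Z_1$ is connected, since $SU(2)$ is
simply connected.

Next, $\omega$ descends to $Z$. For if $k=(X,\xi)$ acts trivially at some
point, then $a(X)=0$, $\bar X=\bar\xi$, and $\bar\xi$ centralizes $\fs$. So
$\bar\xi$ is orthogonal to $[\fs,\fs]=\fs$, and for any $k'=(X',\xi')$,
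$$
\omega(k,k')=-\langle X+\xi,X'-\xi'\rangle=-2\langle\bar\xi,\theta k'\rangle=0 .
$$
Now (\ref{eq:CS}) becomes $d\omega=\Phi^*\Omega$, the equation familiar from
group valued moment maps \cite{AMM}.

In the spectral sequence of $\Phi$ we have
$E_3=H^*(S^3)\otimes H^*(Z_1)$. Since $\Phi^*[\Omega]=0$, there is
$w\in H^2(Z_1)$ with $d_3w=[\Omega]$. Then $d_3(w^n)=n[\Omega]w^{n-1}$, and by
induction $w^n\neq0$ for all $n$. This is impossible, as $Z_1$ has finite
dimension.
\boom

\begin{cor}
A transitive Courant algebroid on a compact manifold is not the double of a Lie
bialgebroid if some $\fd_x$ has a compact simple ideal.
\end{cor}

By \ref{ex:cob} there is in general no such obstruction locally. For other
obstructions to the existence of complementary Dirac structures, see
\cite{ARZ}.

\section{COMPACT POISSON GROUPOIDS IN DUALITY}
\label{sect:dual}

Let $G\gpd M$ be a Poisson groupoid with source $\alpha$, target $\beta$ and
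Lie bialgebroid $(A,A^*)$. We follow the conventions of \cite{M99}. In
particular $\pi_G^\#\colon T^*G\to TG$ is a morphism over $a_*$ with core map
$-a_*^*$, and by \cite[3.1]{X95} the right--invariant vector fields satisfy
\begin{equation}\label{eq:Xu}
L_{\Ri X}\pi_G=-\Ri{d_*X},\qquad X\in\Gamma A .
\end{equation}
If $G'$ is dual to $G$ then, after reversing the sign of its Poisson structure,
$G'$ has Lie bialgebroid $(A^*,A)$. The two groupoids thus share the double $E$.

We call $G$ {\em $\alpha$--proper} if $\alpha$ is a proper map; every compact
groupoid is $\alpha$--proper. The orbits and isotropy groups are then compact,
so each $\fg_x$ is the sum of its centre and of compact simple ideals. Since
$\alpha$ is a locally trivial fibration, the identity components of its fibres
form an open and closed subgroupoid. In all proofs we may therefore assume that
the groupoids are $\alpha$--connected.

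The proof of the following theorem is postponed to \S\ref{sect:reg}.

\begin{thm}\label{thm:regular}
Let $G$ be an $\alpha$--proper Poisson groupoid and $O$ a compact leaf of its
double. Then no $\fg_x$, $x\in O$, has a conormal ideal, and $a$ has constant
rank on $O$. In particular, a compact Poisson groupoid on a connected base with
$a(A)+a_*(A^*)=TM$ is regular.
\end{thm}

For a symplectic groupoid $a_*$ is an isomorphism, and this is the regularity
theorem of \cite{CFM}. To bring the dual into play we first integrate $\nabla$.

\begin{lem}\label{lem:action}
Let $G$ be an $\alpha$--connected Poisson groupoid and $g_t$, $0\le t\le1$, a
path in $\alpha^{-1}(x)$ starting at $1_x$. The parallel transport
$\fd_x\to\fd_{\beta(g_1)}$ of $\nabla$ along the corresponding $A$--path
depends only on $g_1$.
\end{lem}

\pf
It suffices to show that the transport is the identity when $g_1=1_x$. Choose
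compactly supported $X_t\in\Gamma A$ with $\dot g_t=\Ri{X_t}(g_t)$. The flow
$\ell_t$ of $\Ri{X_t}$ consists of left translations by bisections. It induces
automorphisms $I_t$ of $A$ and, dually, of $A^*$. By (\ref{eq:Xu}),
$$
(\ell_t)_*\pi_G-\pi_G=\Ri{B_t},\qquad\mbox{where}\quad
\dot B_t=-[X_t,B_t]+d_*X_t,\quad B_0=0 .
$$
Define $U_t(Y+\eta)=I_tY+I_t\eta+B_t^\#I_t\eta$. By (\ref{eq:mixed}) we have
$\frac{d}{dt}U_te=-[X_t,U_te]$ for every section $e$. So $U_t$ induces the
parallel transport on $\fd$.

The bisection defining $\ell_1$ passes through $1_x$. Hence the derivative of
$\ell_1$ at $1_x$ is $1+h\circ T(\beta)$ for some linear map
$h\colon T_xM\to A_x$. It follows that $I_1$ is $1+ha$ on $A_x$ and
$(1+a^*h^*)^{-1}$ on $A_x^*$. Since $\pi_G^\#$ has base map $a_*$ and core map
$-a_*^*$, it also follows that, at $x$,
$$
B_1^\#=ha_*-a_*^*h^*+ha_*a^*h^* .
$$
Take $e=Y+\eta\in E_x$ and put $\varphi=h^*I_1\eta$, so that
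$\eta=I_1\eta+a^*\varphi$. Then
$$
U_1e-e=ha(Y)-a^*\varphi+ha_*(\eta)-a_*^*\varphi=h\rho(e)-\rho^*\varphi .
$$
For $e\in\ker\rho_x$ this lies in $\im\rho_x^*$, as required.
\boom

We write $u\mapsto g\cdot u$ for the resulting isomorphism
$\fd_x\to\fd_{\beta(g)}$. It depends smoothly on $g\in\alpha^{-1}(x)$.

\begin{prop}\label{prop:both}
Let $G$ and $G'$ be $\alpha$--proper Poisson groupoids in duality. Then the
leaves of the double are compact and every $\fd_x$ is abelian.
\end{prop}

\pf
Let $O$ be the leaf through $x$, and let $P\subseteq G$ and $P'\subseteq G'$ be
the source fibres at $x$. The manifold of pairs $(g',g)\in G'\times P$ with
$\alpha(g')=\beta(g)$ is compact, and $(g',g)\mapsto\beta(g')$ maps it to $O$.
The image of the derivative contains $a_*(A^*)$. Modulo this subspace it is the
image of $a(A_{\beta(g)})$ under the action of $g'$ on the spaces
$TO/a_*(A^*)$, and this is everything because $a(A)+a_*(A^*)=TO$. So the map is
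a submersion. Its image is open and compact, and therefore equals $O$.

Choose a splitting $j\colon\fd\to\ker\rho$ over $O$, and fix $u\in\fd_x$. For
$g\in P$ write $j(g\cdot u)=X(g)-\xi(g)$ with $X(g)\in A$ and $\xi(g)\in A^*$.
The right translates of the $X(g)$ form a vector field on the compact manifold
$P$. Let $g_t$, $t\in\R$, be its integral curve through $1_x$. Since
$a(X(g))=a_*(\xi(g))$, the curve $\xi(g_t)$ is an $A^*$--path. It determines a
path $g'_t$ in $P'$ with $g'_0=1_x$ and $\beta(g'_t)=\beta(g_t)$.

Along the common base path, the two covariant derivatives differ by
$\ad(g_t\cdot u)$. Applying \ref{lem:action} to both groupoids, we obtain
$$
g_t^{-1}\cdot(g'_t\cdot v)=e^{t\ad u}v,\qquad v\in\fd_x .
$$
The pairs $(g_t,g'_t)$ stay in a compact set, so $e^{t\ad u}$ is bounded. Thus
every $\ad u$ is semisimple with imaginary eigenvalues, and the Killing form is
negative definite on the quotient of $\fd_x$ by its centre. By Levi's theorem
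$\fd_x$ is the sum of its centre and of compact simple ideals. There are no
such ideals, by \ref{thm:nosimple} applied to the $G$--orbit of $x$.
\boom

\begin{thm}\label{thm:main}
Let $G\gpd M$ be an $\alpha$--proper Poisson groupoid, and let $x\in M$.
\begin{enumerate}
\item[{\rm(i)}] The isotropy algebra $\fg_x$ has no trigonometric ideal.
\item[{\rm(ii)}] If the leaf of the double through $x$ is compact, then every
simple ideal of $\fg_x$ is hyperbolic or rational.
\item[{\rm(iii)}] If $G$ is dual to an $\alpha$--proper Poisson groupoid $G'$,
then all the isotropy algebras of $G$ and $G'$ are abelian. Moreover the leaves
of the double are compact, and both groupoids are regular over each leaf.
\end{enumerate}
\end{thm}

\pf
A trigonometric ideal would give compact simple ideals of $\fd_x$. So (i)
follows from \ref{thm:nosimple}, applied to the orbit of $x$. Part (ii) follows
from (i) and \ref{thm:regular}. In (iii) the leaves are compact by
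\ref{prop:both}, so \ref{thm:regular} applies to both groupoids. A simple ideal
of $\fg_x$ is then not conormal, and so embeds in $\fd_x$. Since $\fd_x$ is
abelian, there is no such ideal. The same argument applies to $G'$.
\boom

The sides of a symplectic double groupoid are Poisson groupoids in duality
\cite[\S2]{M99}. We therefore have the following.

\begin{cor}
If the side groupoids of a symplectic double groupoid are both compact, or both
$\alpha$--proper, then the identity component of each of their isotropy groups
is a torus.
\end{cor}

The next two examples show that \ref{thm:main} is sharp.

\begin{ex}\rm
Let $K$ be compact, simple and simply connected. With the standard Poisson
structure its Lie algebra $\fk$ is hyperbolic, and with the zero structure it
is rational. So both types in (ii) occur. In the second case $\fk^*$ is the Lie
algebra of a torus. Hence in (iii) it is not enough that $A^*$ be the Lie
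algebroid of some compact groupoid.

The affine action of $\fk\ltimes\fk^*$ on $\fk^*$ extends conformally to the
sphere $M=\fk^*\cup\{\infty\}$, and has coisotropic stabilizers. By \cite{LM}
the action algebroids of $\fk$ and $\fk^*$ on $M$ form a Lie bialgebroid, and
by \cite{MX00} this makes $K\ltimes M$ a compact Poisson groupoid. At the
origin $\fk$ is conormal; the leaf is $\fk^*$. Thus three types occur in (i).
By \ref{ex:cob} the fourth occurs if $G$ is only assumed proper.
\end{ex}

\begin{ex}\rm
Let a torus $T$ act on a compact manifold $M$, and give $T\ltimes M$ the zero
Poisson structure. The linear Poisson structure on the dual $M\times\ft^*$ is
invariant under translations in $\ft^*$. Dividing by a lattice gives a compact
dual. So arbitrary torus actions occur in (iii), and the groupoids need not be
regular over the whole base.
\end{ex}

Finally, in the semisimple transitive case, part (i) reduces compact Poisson
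groupoids to Poisson Lie groups.

\begin{thm}\label{thm:gauge}
Let $G$ be a compact transitive Poisson groupoid on a connected base, whose
isotropy group $K$ at $x$ is connected and semisimple. Then there are a Poisson
Lie structure on $K$, given by a multiple of the standard $r$--matrix on each
simple factor, and a Poisson structure on $P=\alpha^{-1}(x)$, such that the
principal action of $K$ is Poisson and
$$
G\cong(P\times\overline P)/K
$$
as Poisson groupoids.
\end{thm}

\pf
By \cite{CL}, the differential of a transitive Lie bialgebroid has the form
$d_*=[r,\cdot\,]+c$, where $r\in\Gamma(\wedge^2A)$ and $c\colon A\to\wedge^2\fg$
is a 1--cocycle for the adjoint representation. Since $\fg_x$ is semisimple,
both $H^0$ and $H^1$ of $\fg_x$ with values in $\wedge^2\fg_x$ vanish. So $c$
restricted to $\fg$ is the coboundary of a unique section of $\wedge^2\fg$,
which we absorb in $r$. The cocycle identity then shows that $c$ takes
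$\fg$--invariant values, so $c=0$. As $G$ is $\alpha$--connected, it follows
that $\pi_G=\Ri r-\Le r$ \cite{LX96,MX00}.

By \ref{thm:main}(i) the constants in (\ref{eq:kappa}) are nonnegative. Put
$r_0=\sum\sqrt{\kappa_i}\,r_i$, so that $[r_0,r_0]=[r,r]_x$. Let $\widehat r_0$
be the bivector field which $r_0$ generates on $P$ under the right action of
$K$, and put $\pi_P=\Ri r-\widehat r_0$. The two terms commute, since $\Ri r$
is $K$--invariant. Since $[r,r]$ is invariant, $\Ri{[r,r]}$ coincides on $P$
with the field generated by $[r,r]_x$, which is $-[\widehat r_0,\widehat r_0]$.
So $\pi_P$ is Poisson. By construction the action is Poisson for
$\pi_K=\Ri{r_0}-\Le{r_0}$. The map $(p,q)\mapsto pq^{-1}$ sends
$(\pi_P,-\pi_P)$ to $\Ri r-\Le r$, because the two terms in $r_0$ cancel.
\boom

\section{REGULARITY OVER COMPACT LEAVES}
\label{sect:reg}

It remains to prove Theorem \ref{thm:regular}. Since $\pi_G^\#$ covers $a_*$,
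the restriction $\beta^{-1}(O)$ of $G$ to $O$ is a Poisson submanifold. We may
therefore assume throughout this section that $G$ is compact and
$\alpha$--connected, that $M$ is connected, and that $\rho$ is surjective. Then
$\mu\colon\nu_x^*\to\fn_x$ is an isomorphism.

The plan is as follows. A conormal ideal defines a wall in a resolution of $M$.
Compactness will produce a second wall parallel to the first, and the two
reflections will generate an infinite group. The following lemma, which is used
twice, shows that this cannot happen.

\begin{lem}\label{lem:odd}
Let a connected manifold $Y$ be the sphere bundle $q\colon Y\to Y'$ of an
oriented vector bundle of rank $3$, and let $e$ be the Euler class of the
vertical tangent bundle. Let $U\subseteq H^2(Y)$ be a subspace containing $e$,
and let $n$ be the largest integer such that $u^n\neq0$ for some $u\in U$. If
$u\in U$ vanishes on the fibres of $q$, then $(u+se)^n$ is an odd function of
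$s\in\R$. In particular $u^n=0$.
\end{lem}

\pf
By the Leray--Hirsch theorem, $H^*(Y)$ is free over $H=q^*H^*(Y')$ with basis
$1,e$. We have $u\in H$, and $e^2\in H$ because $e^2$ is the pullback of the
first Pontryagin class. So the even part of $(u+se)^n$ lies in $H$ and the odd
part in $He$. By polarization all products of $n+1$ elements of $U$ vanish, and
so $e(u+se)^n=0$. Taking the component in $He$, the even part is zero.
\boom

We use the linearization theorem for proper groupoids \cite{W02,Z,CS} in two
forms. First, an $\alpha$--proper groupoid is isomorphic, over an invariant
neighbourhood of any orbit, to the groupoid of the linear action on a
neighbourhood of zero in the normal bundle. Secondly \cite[\S3]{PPT}, each $x$
has a neighbourhood $D\times N$ over which $G$ is the product of the pair
groupoid of $D$ with $K\ltimes N$. Here $D$ is a ball in the orbit, $K$ is the
isotropy group at $x$, and $N$ is an invariant ball in $\nu_x$.

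Write
$$
\fg_x=\fz_x\oplus\fh_x\oplus\fh'_x,
$$
where $\fz_x$ is the centre, $\fh_x$ is the sum of the simple ideals which act
nontrivially on $\nu_x$, and $\fh'_x$ is the sum of the others. By \ref{lem:n},
$\fh_x\subseteq\fn_x\subseteq\fz_x\oplus\fh_x$, and $\nu_x$ is the sum of the
adjoint module $\fh_x$ and a trivial module. We must show that every $\fh_x$ is
zero. The local model then shows that $a$ has constant rank.

Following \cite{CFM}, define
$$
\widehat M=\{(x,\ft)\mid\ft\mbox{ is a maximal abelian subalgebra of }
\fz_x\oplus\fh_x\},
$$
with projection $p$ to $M$. Consider a point $y=(z,w)$ of the local model at
$x$, and let $\fh_x^w$ be the stabilizer of $w$ in $\fh_x$. Then
$\fg_y=\fz_x\oplus\fh_x^w\oplus\fh'_x$, and $\nu_y$ is the sum of $\fh_x^w$ and
a trivial module. Hence $\fh_y=[\fh_x^w,\fh_x^w]$ and $\fh'_y=\fh'_x$. The
points above $y$ are therefore the maximal abelian subalgebras of
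$\fz_x\oplus\fh_x$ which fix $w$. It follows that $\widehat M$ is a closed
submanifold of a Grassmann bundle of $A$, with a chart
\begin{equation}\label{eq:chart}
(z,k,w)\longmapsto\bigl((z,kw),\Ad_k\ft_0\bigr)
\end{equation}
centred at any given point $(x,\ft_0)$. Here $z\in D$, the vector $w\in N$ is
fixed by $\ft_0$, and $k$ is near the identity in $\exp[\ft_0,\fh_x]$. For a
root $\delta$ of $\fh_x$, we write $\delta(w)$ for its value on the
$\fh_x$--component of $w$.

The manifold $\widehat M$ is compact, and it is connected because the fibres of
$p$ are. The map $p$ is a diffeomorphism over the open set
$M_0=\{x\mid\fh_x=0\}$, whose inverse image is dense. The groupoid $G$ acts on
$\widehat M$ by conjugation, with isotropy algebras $\ft\oplus\fh'_x$ of
constant dimension.

Each $\ft$ is the Lie algebra of a torus $T$ in the isotropy group of $G$. The
lattices $\Lambda=\ker(\exp\colon\ft\to T)$ are constant in the charts, when
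$\Ad_k\ft_0$ is identified with $\ft_0$. They therefore define a flat
connection in the tautological bundle $\ft$ over $\widehat M$. We normalize the
roots of $(\fh_x,\ft)$ as characters of $T$, so that a root $\chi$ has its
coroot $\gamma$ in $\Lambda$ and $\chi(\gamma)=2$. Let
$\fs_\gamma\cong\su(2)$ be the corresponding subalgebra of $\fh_x$.

\begin{lem}\label{lem:finite}
Every coroot has a finite orbit under the monodromy of $\Lambda$.
\end{lem}

\pf
The principal torus bundles $\alpha^{-1}(x)\to Y=\alpha^{-1}(x)/T$ have compact
connected total spaces, and form a locally trivial family over $\widehat M$. So
the rings $H^*(Y)$ form a flat bundle, and the characteristic map
$c\colon\ft^*\to H^2(Y)$ is parallel. Let $U$ be its image and let $n$ be as in
\ref{lem:odd}. Then $\lambda\mapsto c(\lambda)^n$ is a nonzero parallel
polynomial map on $\ft^*$.

Let $\gamma$ be a coroot at $(x,\ft)$, with root $\chi$, and let $K_\gamma$ be
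the compact connected group with Lie algebra $\ft+\fs_\gamma$. Then
$Y\to\alpha^{-1}(x)/K_\gamma$ is the sphere bundle associated with the module
$\fs_\gamma$. We have $e=\pm c(\chi)$, and $c(\lambda)$ takes the value
$\pm\lambda(\gamma)$ on the fibres. By \ref{lem:odd}, the polynomial vanishes
on the annihilator of $\gamma$. It therefore vanishes on the annihilator of
every image of $\gamma$ under monodromy.

A nonzero polynomial vanishes on only finitely many hyperplanes, so these
images lie on finitely many lines. Since the monodromy preserves $\Lambda$, two
images on the same line agree up to sign.
\boom

Assume from now on that some $\fh_x$ is nonzero, and choose a coroot. By
\ref{lem:finite}, its connected component $M'$ in the total space of $\Lambda$
is a finite cover of $\widehat M$, and so is compact. We write its points as
$(x,\ft,\gamma)$. The groupoid $G$ acts on $M'$, and preserves the nonempty
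subset $\Sigma$ on which $\gamma$ is a coroot of $(\fh_x,\ft)$. We use $p$ for
all projections to $M$.

\begin{lem}\label{lem:sigma}
At every point of $M'$ we have $\gamma\in\fn_x$. The 1--form
$\sigma=p^*(\mu^{-1}\gamma)$ is closed and nowhere zero. The set $\Sigma$ is a
compact hypersurface, and $\sigma$ pulls back to zero on $\Sigma$ and on the
$G$--orbits.
\end{lem}

\pf
By (\ref{eq:chart}), the $\ft$--invariant elements of the $\nu_x^*$ form a
vector bundle on $\widehat M$, which $p^*$ embeds in the annihilator of the
orbits. The map $\mu$ identifies this bundle with the subbundle $\ft\cap\fn$ of
$\ft$.

Let $\lambda$ be a local section of $\Lambda$ over $M_0$, regarded as a section
of $A$. In a local model it is a constant central element with zero anchor, so
it commutes with all sections of $A$. By (\ref{eq:Xu}), the flow of
$\Ri\lambda$ at time $t$ pulls $\pi_G$ back to $\pi_G-t\,\Ri{d_*\lambda}$. This
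flow is periodic, and so $d_*\lambda=0$. By (\ref{eq:mixed}) it follows that
$[\lambda,e]=0$ for all $e\in\Gamma E$. By linearity the same holds for every
parallel local section $\lambda$ of $\ft$ over $M_0$.

Consequently the section $\bar\lambda$ of $\fd$ is invariant under the
transitive algebroid $\overline E$, and if it vanishes at one point it vanishes
nearby. By \ref{lem:n} this says that $\ft\cap\fn$ is a parallel subbundle over
$M_0$. If $\lambda$ lies in it, then $\lambda=\rho^*\varphi$ with
$\varphi=\mu^{-1}\lambda$. As $\rho$ is surjective, the second identity in
(\ref{eq:exact}) gives $d\varphi=0$. By density $\ft\cap\fn$ is parallel over
all of $\widehat M$. It contains the coroots, so $\gamma\in\fn_x$ throughout
$M'$. Thus $\sigma$ is defined and nowhere zero, and it is closed, again by
density.

Now take the chart centred at $(x,\ft_0,\gamma)$. The coroots at the point
$(z,k,w)$ are those coroots of $\fh_x$ whose roots vanish on $w$. So if
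$\gamma$ is not a coroot of $\fh_x$, the chart misses $\Sigma$. If it is the
coroot of $\chi$, then $\Sigma$ is given by $\chi(w)=0$. In that case, at the
centre of the chart, $p$ sends the tangent space of $\Sigma$ into the sum of
$TD$ and the $\fs_\gamma$--fixed part of $\nu_x$. This sum is annihilated by
$\mu^{-1}\gamma$, which lies in $\fs_\gamma\cdot\nu_x^*$.
\boom

Let $\Sigma_0$ be a component of $\Sigma$; it is a compact leaf of
$\ker\sigma$. Choose a vector field on $M'$ on which $\sigma$ takes the value
$1$. Its flow $\psi_t$ preserves $\sigma$. The map
$$
C=\Sigma_0\times\R\to M',\qquad(m,\tau)\mapsto\psi_\tau(m),
$$
is a local diffeomorphism which pulls $\sigma$ back to $d\tau$. It is
surjective, because the open sets swept out by the leaves of $\ker\sigma$
partition $M'$. It is not injective, because $M'$ is compact. Hence
$\psi_{2t_1}(\Sigma_0)=\Sigma_0$ for some $t_1>0$.

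We pull all our data back to $C$. The function $\tau$ is proper. Each of its
level sets maps diffeomorphically to a union of orbits, so $G$ acts on $C$
preserving $\tau$. Along each of the two {\em walls} $\tau=0$ and $\tau=2t_1$
the element $\gamma$ is a coroot. The corresponding roots extend to parallel
sections $\chi_0$ and $\chi_1$ of $\ft^*$ over $C$, with $\chi_i(\gamma)=2$.

For $i=0,1$ choose a section $b_i$ of $p^*A^*$ over $C$ such that, at each
point,
\begin{equation}\label{eq:b}
b_i=\chi_i\ \mbox{ on }\ft,\qquad b_i=0\ \mbox{ on }[\ft,\fh_x]\oplus\fh'_x .
\end{equation}
In a chart one may take the translate by $k$ of a constant element of
$\fg_x^*$, and such local choices can be combined by a partition of unity.
Regard $b_i$ as a 1--cochain of the action algebroid $p^*A$. In a local model
over $M_0$ it is the sum of a constant character of $\fg_x$ and a 1--form along
the orbits. So its differential is annihilated by contraction with the
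isotropy, over $M_0$ and hence everywhere. As the anchor of $p^*A$ has constant
rank, this differential is the pullback under the anchor of a 2--form $F_i$ on
$C$.

The form $F_i$ is closed on each orbit. Its class there depends only on the
restriction of $b_i$ to the isotropy algebras $\ft\oplus\fh'_x$, since two
cochains with the same restriction differ by a 1--form on the orbit.

\begin{lem}\label{lem:GM}
Each orbit in $C$ has an invariant neighbourhood carrying a closed 2--form
which is cohomologous to $F_i$ on every orbit in the neighbourhood.
\end{lem}

\pf
Linearize the $\alpha$--proper groupoid $G\ltimes C$ around the orbit. The
projection to the orbit is then a morphism of groupoids which is injective on
isotropy groups. These have constant dimension, so it is an isomorphism on
their identity components. It therefore preserves $\fh'$, $\ft$ and $\Lambda$,
and by continuity it preserves $\chi_i$. So the pullback of $b_i$ from the
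central orbit agrees with $b_i$ on the isotropy algebras. The pullback of $F_i$
from the central orbit is the required form.
\boom

We now bring in the Poisson structure of $M$. For $\varphi\in p^*T^*M$, let
$\widehat\varphi\in TC$ be the vector by which $-a_*^*\varphi\in A$ acts. It
projects to $\pi^\#\varphi$.

\begin{lem}\label{lem:Dirac}
The elements $\widehat\varphi+p^*\varphi$ form a Dirac structure
$\LL\subseteq TC\oplus T^*C$.
\end{lem}

\pf
Suppose that $p^*\varphi=0$ at some point. By the chart centred there,
$\varphi$ lies in $\nu_x^*$ and annihilates the $\ft$--fixed vectors. So
$\mu\varphi\in[\ft,\fh_x]$. This space meets the isotropy algebra
$\ft\oplus\fh'_x$ in zero, so $\widehat\varphi\neq0$ unless $\varphi=0$. Thus
$\LL$ is a subbundle of rank $\dim C$. Over $M_0$ it is the graph of $\pi$, so
by density it is isotropic and involutive.
\boom

Each leaf of $\LL$ lies in a $G$--orbit, and carries a closed 2--form $\omega$
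with $i_{\widehat\varphi}\omega=p^*\varphi$. These leaves need not be compact.

\begin{lem}\label{lem:flow}
There is a flow $\Theta_t$ on $C$ with $\tau\circ\Theta_t=\tau+2t$ which
permutes the leaves of $\LL$. For each leaf $\cL$ we have, in $H^2(\cL)$,
$$
\Theta_t^*[F_i]=[F_i],\qquad\Theta_t^*[\omega]=[\omega]+t[F_0].
$$
\end{lem}

\pf
We first lift $a_*(b_0)$, which is a vector field along $p$, to a vector field
$W$ on $C$. Use the chart (\ref{eq:chart}), and translate by $k^{-1}$. The
derivative of $p$ is then the identity on $TD$ and on the $\ft_0$--fixed part
of $\nu_x$. For each pair of roots $\pm\delta$, it maps the real root plane in
$\fh_x$ to the corresponding plane $N_\delta\subseteq\nu_x$ by $\delta(w)$
times a fixed isomorphism. So it suffices to show that the
$N_\delta$--component of $a_*(b_0)$ vanishes when $\delta(w)=0$. At such a
point, lying over $y$, a covector $\varphi\in kN_\delta^*$ belongs to
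$\ft\cdot\nu_y^*$. Hence $\mu\varphi\in[\ft,\fh_y]$, and
$\varphi(a_*b_0)=b_0(\mu\varphi)=0$ by (\ref{eq:b}). Thus $W$ exists in each
chart, and the local lifts agree by density.

We have $W\tau=b_0(\gamma)=2$. Since $\tau$ is proper, $W$ is complete. Let
$\Theta_t$ be its flow.

Over $M_0$ we may regard $b_0$ as a local section of $A^*$ with
$d_Ab_0=a^*F_0$. The $A^*$--component of the first identity in
(\ref{eq:exact}) is
$$
[b_0,a^*\varphi]+a^*(i_VF_0)=a^*L_W\varphi,\qquad V=\pi^\#\varphi .
$$
Applying $a_*$ gives $[W,V]=\pi^\#(L_W\varphi-i_VF_0)$. So the operator
$$
V+\varphi\longmapsto[W,V]+L_W\varphi-i_VF_0
$$
on sections of $TC\oplus T^*C$ preserves $\LL$ over $M_0$, and hence
everywhere. It generates the one--parameter group which sends $V+\varphi$ to
$\Theta_t^*(V+\varphi)-i_{\Theta_t^*V}\int_0^t\Theta_s^*F_0\,ds$. Therefore
$\Theta_t$ permutes the leaves of $\LL$, and on each leaf
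$$
\Theta_t^*\omega=\omega+\int_0^t\Theta_s^*F_0\,ds .
$$
Finally, the image under $\Theta_s$ of a 2--cycle in $\cL$ lies in a single
$G$--orbit. By \ref{lem:GM}, the integral of $F_i$ over it is locally constant
in $s$. This gives both formulas.
\boom

\begin{lem}\label{lem:wall}
Let $\cL$ be a leaf of $\LL$ in the wall on which $\gamma$ has root $\chi_i$.
Then $\cL$ is the sphere bundle of an oriented vector bundle of rank $3$. The
vertical Euler class is a nonzero multiple of $[F_i]$, and $[\omega]$ and
$[F_0]-[F_1]$ vanish on the fibres.
\end{lem}

\pf
The orbit of a point $(x,\ft,\gamma)$ of the wall under $\exp\fs_\gamma$ is
identified, by its third coordinate, with a sphere in $\fs_\gamma$. It lies in
one leaf of $\LL$, because $\fs_\gamma\subseteq\fn_x=a_*^*(\nu_x^*)$. These
spheres foliate $\cL$, and by Reeb stability they are the fibres of a
fibration. The algebra $\fs_\gamma$ is constant along each of them, and is
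oriented by its bracket. This gives the vector bundle.

Since $p$ is constant on each sphere, $\omega$ vanishes there. The restriction
of $b_0-b_1$ to the action algebroid of $\fs_\gamma$ on the sphere vanishes on
the isotropy $\R\gamma$. It is therefore a 1--form on the sphere, with
differential $F_0-F_1$.

The tangent planes to the spheres form a $G$--equivariant Hermitian line bundle
on the wall. On it $T$ acts with weight $\pm\chi_i$ and $\fh'$ acts trivially.
Choose a unitary connection. The infinitesimal action of $p^*A$ differs from
covariant differentiation by $\pm2\pi\sqrt{-1}\,b$, where $b$ is a cochain
which agrees with $b_i$ on the isotropy algebras. As the action is flat, the
curvature along the orbits is a nonzero constant multiple of the differential
of $b$. This proves the assertion on the Euler class.
\boom

We can now complete the proof of Theorem \ref{thm:regular}. Take a leaf $\cL$
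of $\LL$ in the wall $\tau=0$, and write $f_i=[F_i]\in H^2(\cL)$. Let $U$ be
the span of $[\omega],f_0,f_1$, let $n$ be as in \ref{lem:odd}, and put
$$
v(s_0,s_1)=\bigl([\omega]+s_0f_0+s_1f_1\bigr)^n,\qquad s=s_0+s_1 .
$$
The class in parentheses can be written in the two forms
\begin{gather*}
\bigl([\omega]+s_1(f_1-f_0)\bigr)+sf_0,\\
\bigl([\omega]+t_1f_0+(s_0-t_1)(f_0-f_1)\bigr)+(s-t_1)f_1 .
\end{gather*}
Apply \ref{lem:wall} and \ref{lem:odd} to $\cL$. The first form shows that $v$
is odd in $s$ when $s_1$ is fixed. Next apply them to $\Theta_{t_1}(\cL)$,
which lies in the other wall. By \ref{lem:flow}, the second form shows that $v$
is odd in $s-t_1$ when $s_0$ is fixed.

Consider the set of $s\in\R$ such that $v$ vanishes on the line $s_0+s_1=s$. It
contains $0$, and it is invariant under $s\mapsto-s$ and $s\mapsto2t_1-s$.
Since $t_1>0$, it is infinite. As $v$ is a polynomial, it vanishes identically.
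By homogeneity and continuity $u^n=0$ for all $u\in U$, contrary to the
definition of $n$.

Hence $\fh_x=0$ for all $x$. This proves Theorem \ref{thm:regular}, and with it
Theorem \ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AK} A.~Alekseev and Y.~Kosmann-Schwarzbach. Manin pairs and moment
maps. {\em J. Differential Geom.}, 56:133--165, 2000.

\bibitem{AMM} A.~Alekseev, A.~Malkin and E.~Meinrenken. Lie group valued moment
maps. {\em J. Differential Geom.}, 48:445--495, 1998.

\bibitem{ARZ} T.~Ariel, R.~Rubio and M.~Zambon. On the Dirac complement
problem. arXiv:2607.15428, 2026.

\bibitem{CL} Z.~Chen and Z.-J.~Liu. On transitive Lie bialgebroids and Poisson
groupoids. {\em Differential Geom. Appl.}, 22:253--274, 2005.

\bibitem{CSX} Z.~Chen, M.~Sti\'enon and P.~Xu. On regular Courant algebroids.
{\em J. Symplectic Geom.}, 11:1--24, 2013.

\bibitem{CFM} M.~Crainic, R.~L.~Fernandes and D.~Mart\'{\i}nez Torres. Poisson
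manifolds of compact types. With an appendix by J.~Mundinger.
arXiv:2504.06447, 2025.

\bibitem{CS} M.~Crainic and I.~Struchiner. On the linearization theorem for
proper Lie groupoids. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:723--746, 2013.

\bibitem{DH} J.~J.~Duistermaat and G.~J.~Heckman. On the variation in the
cohomology of the symplectic form of the reduced phase space. {\em Invent.
Math.}, 69:259--268, 1982.

\bibitem{EV} P.~Etingof and A.~Varchenko. Geometry and classification of
solutions of the classical dynamical Yang--Baxter equation. {\em Comm. Math.
Phys.}, 192:77--120, 1998.

\bibitem{LS} S.~Levendorski\u{\i} and Ya.~Soibelman. Algebras of functions on
compact quantum groups, Schubert cells and quantum tori. {\em Comm. Math.
Phys.}, 139:141--170, 1991.

\bibitem{LM} D.~Li-Bland and E.~Meinrenken. Courant algebroids and Poisson
geometry. {\em Int. Math. Res. Not.}, 2009(11):2106--2145, 2009.

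\bibitem{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu. Manin triples for Lie
bialgebroids. {\em J. Differential Geom.}, 45:547--574, 1997.

\bibitem{LX96} Z.-J.~Liu and P.~Xu. Exact Lie bialgebroids and Poisson
groupoids. {\em Geom. Funct. Anal.}, 6:138--145, 1996.

\bibitem{LX02} Z.-J.~Liu and P.~Xu. The local structure of Lie bialgebroids.
{\em Lett. Math. Phys.}, 61:15--28, 2002.

\bibitem{LuW} J.-H.~Lu and A.~Weinstein. Poisson Lie groups, dressing
transformations, and Bruhat decompositions. {\em J. Differential Geom.},
31:501--526, 1990.

\bibitem{M99} K.~C.~H.~Mackenzie. On symplectic double groupoids and the
duality of Poisson groupoids. {\em Internat. J. Math.}, 10:435--456, 1999.

\bibitem{MX94} K.~C.~H.~Mackenzie and P.~Xu. Lie bialgebroids and Poisson
groupoids. {\em Duke Math. J.}, 73:415--452, 1994.

\bibitem{MX00} K.~C.~H.~Mackenzie and P.~Xu. Integration of Lie bialgebroids.
{\em Topology}, 39:445--467, 2000.

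\bibitem{OSWW} G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and
J.~A.~Wi\'sniewski. Fano manifolds whose elementary contractions are smooth
$\mathbb{P}^1$--fibrations: a geometric characterization of flag varieties.
{\em Ann. Sc. Norm. Super. Pisa Cl. Sci.}, 17:573--607, 2017.

\bibitem{PPT} M.~J.~Pflaum, H.~Posthuma and X.~Tang. Geometry of orbit spaces
of proper Lie groupoids. {\em J. Reine Angew. Math.}, 694:49--84, 2014.

\bibitem{R} D.~Roytenberg. Quasi-Lie bialgebroids and twisted Poisson
manifolds. {\em Lett. Math. Phys.}, 61:123--137, 2002.

\bibitem{W88} A.~Weinstein. Coisotropic calculus and Poisson groupoids.
{\em J. Math. Soc. Japan}, 40:705--727, 1988.

\bibitem{W02} A.~Weinstein. Linearization of regular proper groupoids.
{\em J. Inst. Math. Jussieu}, 1:493--511, 2002.

\bibitem{X95} P.~Xu. On Poisson groupoids. {\em Internat. J. Math.},
6:101--124, 1995.

\bibitem{Z} N.~T.~Zung. Proper groupoids and momentum maps: linearization,
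affinity, and convexity. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 39:841--869,
2006.

\end{thebibliography}

\end{document}
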